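# Summation of the collision integral for multigluon production in a scalar quark and gluon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Boltzmann equation of the scalar quark and gluon model contains collision terms for every number $n$ of gluons. We determine the size of these terms and decide when their sum exists. All interference terms in $q\bar q\to ng$ are shown to be nonnegative. The rate is bounded above and below by $[{\rm const}\times g^2(N_c^2+n)]^n$, uniformly in $n$, $N_c$ and $g$. The series therefore diverges at every finite $N_c$, and ladder and rainbow graphs make a factorially small contribution to this rate. The planar limit is then examined for stable partons, with a width $\gamma$ in the terms that contain resonances. The size of every term is found up to an exponential factor. The complete series converges when $\gamma$ exceeds a constant multiple of the binary collision rate, and diverges when $\gamma$ lies below another such multiple. Under the first condition, the equation with all multiplicities has unique global solutions in a thermal gluon bath, and these relax to equilibrium.

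PACS numbers: 05.20.Dd; 11.15.Pg; 12.38.Mh.

## I. INTRODUCTION

Parton cascade descriptions of heavy ion collisions rest on Boltzmann equations for quarks and gluons [1]. Reactions that change the number of gluons are important for the thermalization that they predict [2]. In practice the collision term is cut off at a small number of partons. To justify this, one has to know how large the omitted terms are, and whether they add up to anything finite.

Isert and Klevansky [3] studied the collision term in a scalar model of QCD [4] that has a three gluon vertex. They derived the two body terms from the Schwinger–Keldysh self energy and evaluated a three loop ladder graph. Guided by an expansion in $1/N_c$, they then proposed a transport equation containing every process with one quark line and any number of gluons. They left open whether ladder graphs dominate it.

The form of such equations has since been established more generally. Carrington and Mrówczyński [5] went to four loops in scalar theories, and Weinstock [6] treated general tree level processes. Fillion-Gourdeau, Gagnon and Jeon [7] obtained the terms for any number of particles within a quasiparticle approximation. Corrections beyond the Boltzmann form are organized in Refs. [8]. These works construct the series term by term. To our knowledge, none of them estimates its general term or shows that its sum exists.

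Studies of multiparticle production bear on this question. For a single scalar field, tree amplitudes for $1\to n$ grow factorially [9], and lower bounds on the corresponding rates are known [10]. The graphs for this virtual decay all have the same sign. For $2\to n$ they generally do not, and they can cancel completely at threshold [11]. Planar graphs are only exponentially numerous [12], which suggests better behavior at large $N_c$. In a collision integral, however, one must also control color interference, the whole of phase space, and resonant intermediate states.

In this paper we take the equation of Ref. [3] as given and obtain three results.

First, for every quark mass, including the value zero used in Ref. [3], we bound the term $q\bar q\leftrightarrow ng$ from both sides. Its expansion parameter is $g^2(N_c^2+n)$. This proves divergence at each finite $N_c$ and places the crossover from planar to factorial growth at $n\sim N_c^2$. It also answers the question about ladder graphs in the negative for this process.

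Second, for stable partons in the planar limit, we obtain matching upper and lower bounds for *every* term of the equation. These give the convergence condition up to a constant.

Third, we prove global existence, uniqueness and thermalization for the summed equation in a gluon bath.

Section II fixes the model and the notation, and Section III treats the color sums. Gluon production at finite $N_c$ is dealt with in Section IV, general processes in Section V, and the solutions of the summed equation in Section VI. Section VII contains our conclusions. Three longer arguments are placed in appendices.

## II. SCALAR QUARKS AND GLUONS, AND THEIR TRANSPORT EQUATION

### A. The model

We write $N=N_c\ge2$. The quark field $\phi$ is in the fundamental representation of each factor of $SU(N)\times SU(N)$, and the gluon field $\chi$ is in the adjoint of each. The Lagrangian is

$$
\begin{aligned}
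\mathcal L={}&\partial^\mu\phi^\dagger\partial_\mu\phi-M^2\phi^\dagger\phi+\tfrac12\partial^\mu\chi_{ar}\partial_\mu\chi_{ar}-\tfrac12m^2\chi_{ar}\chi_{ar}\\
&-gm\,\phi^\dagger(t^a\otimes t^r)\phi\,\chi_{ar}-\frac{gm}{3!}f_{abc}f_{rst}\chi_{ar}\chi_{bs}\chi_{ct},
\end{aligned}\tag{2.1}
$$

with $[t^a,t^b]=if_{abc}t^c$ and ${\rm tr}\,t^at^b=\delta_{ab}/2$. For $M=0$ this is the model of Ref. [3]. Its gluon sector is the biadjoint scalar theory [13]. We use units with $m=1$, and define

$$
\lambda=g^2N^2,\qquad \Lambda_n=g^2(N^2+n).\tag{2.2}
$$

The planar limit is $N\to\infty$ at fixed $\lambda$, taken in each term.

### B. The collision terms

The processes $\alpha$ that enter the equation of Ref. [3] are

$$
q\bar q+xg\to yg\quad(x\ge0,\ y\ge2),\qquad q+xg\to q+yg\quad(x,y\ge1).\tag{2.3}
$$

We call these annihilation and scattering. The number of gluons is $n=x+y$. The total numbers of incoming and outgoing partons are $a,b\ge2$, with $a+b=n+2$.

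Let $d\tilde k=d^3k/[(2\pi)^32E_k]$ and $\bar f=1+f$. For color neutral distributions the equation reads

$$
2p\cdot\partial_Xf_q(p)=\sum_\alpha\big[G_\alpha(p)-L_\alpha(p)\big],\tag{2.4}
$$

$$
L_\alpha(p)=\frac1{x!\,y!}\int{\prod_i}'d\tilde k_i\,(2\pi)^4\delta^{(4)}(P_{\rm in}-P_{\rm out})\,\overline{|\mathcal M|^2}\prod_{\rm in}f\prod_{\rm out}\bar f .\tag{2.5}
$$

The gain term $G_\alpha$ follows from $f\leftrightarrow\bar f$. The prime omits the observed quark. The amplitude $\mathcal M$ is the tree amplitude, and the bar over its square denotes the sum over all colors divided by $N^2$.

We consider distributions with

$$
A_0e^{-\beta_0E}\le f\le Ae^{-\beta E},\qquad 0<A_0\le1\le A,\quad 0<\beta\le\beta_0 .\tag{2.6}
$$

The left inequality is used only for lower bounds. The incoming energy is half the sum of all $n+2$ energies. The statistical factor in either the gain or the loss term therefore lies between

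$$
A_0^{n+2}\prod_ie^{-\beta_0E_i/2}\qquad{\rm and}\qquad(2A)^{n+2}\prod_ie^{-\beta E_i/2}.\tag{2.7}
$$

Let $\nu\ge1$ be an upper bound on $\int d\tilde k\,e^{-\beta E/2}$ for both species. The two body phase space obeys

$$
\Phi_2=\int d\tilde k_1d\tilde k_2\,(2\pi)^4\delta^{(4)}(P-k_1-k_2)\le\frac1{8\pi}\tag{2.8}
$$

for all masses $m_1,m_2$. Moreover $\Phi_2\ge1/(16\pi)$ if $\sqrt{P^2}\ge\frac32(m_1+m_2)$.

The letters $c$ and $C$ denote positive constants whose values may change from one equation to the next. Through Section V they depend only on $M$ and the parameters in Eq. (2.6). They do not depend on $n$, $N$, $g$ or the width introduced below.

## III. COLOR STRUCTURE OF THE AMPLITUDES

### A. Sign of the interference terms

A tree diagram $\tau$ consists of $k\ge1$ binary trees of gluons, which we call jets, attached in order along the quark line. It has $n-k$ three gluon vertices, $n-k$ internal gluon lines and $k-1$ internal quark lines. Its color matrix $C_\tau$ for one group is obtained by replacing each three gluon vertex by a commutator and multiplying the jets in order.

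Since $t^af_{abc}=-i[t^b,t^c]$, each three gluon vertex contributes $(-i)^2=-1$ when both groups are taken together. The Feynman rules then give

$$
\mathcal M=(-g)^n\sum_\tau(C_\tau\otimes C_\tau)\,K_\tau,\qquad
K_\tau=\prod_{\rm gluon\ lines}\frac1{P^2-1}\prod_{\rm quark\ lines}\frac1{M^2-P^2}.\tag{3.1}
$$

Define $\langle X,Y\rangle=\sum{\rm tr}\,X^\dagger Y$, with the sum over the gluon colors of one group. The overlap $\langle C_\tau,C_{\tau'}\rangle$ is real, because the Fierz identity reduces it to a real polynomial in $N$ and $1/N$. Hence

$$
\overline{|\mathcal M|^2}=\frac{g^{2n}}{N^2}\sum_{\tau,\tau'}\langle C_\tau,C_{\tau'}\rangle^2\,K_\tau^*K_{\tau'} ,\tag{3.2}
$$

and every color weight is nonnegative.

Consider now $q\bar q\to ng$. An internal gluon line has $P^2\ge4$. An internal quark line carries momentum $p-Q$, where $Q$ is the sum of $j$ gluon momenta. Let $Q'$ be the sum of the other $n-j$. In the center of mass frame, $|\vec p\,|\le p^0=\sqrt s/2$, and so

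$$
\begin{aligned}
M^2-(p-Q)^2&\ge\sqrt s\,(Q^0-|\vec Q|)-Q^2=(Q^0-|\vec Q|)(Q'^0-|\vec Q'|)\\
&\ge\frac{Q^2Q'^2}s\ge\frac{j^2(n-j)^2}{s}\ge\frac{n^2}{4s}.
\end{aligned}\tag{3.3}
$$

Thus every $K_\tau$ is positive. *For $q\bar q\to ng$, all terms in Eq. (3.2) are nonnegative, for every $N$ and every $M\ge0$.* This property depends on the relative sign of the two couplings in Eq. (2.1), which is that of Ref. [3].

### B. An upper bound for all $N$

Expanding the commutators gives

$$C_\tau=\sum_\sigma\epsilon_\tau(\sigma)\,t^\sigma .$$

Here $t^\sigma$ is the product of the $n$ generators in the order $\sigma$, and $\epsilon_\tau(\sigma)=0,\pm1$. A diagram contains at most $2^n$ orderings. The number of diagrams containing a given ordering is the Catalan number $\frac1{n+1}\binom{2n}n\le4^n$. There are therefore at most $4^nn!$ diagrams.

In Appendix A we show that

$$
\sum_{\tau'}\langle C_\tau,C_{\tau'}\rangle^2\le18^nN^2(N^2+n)^n.\tag{3.4}
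$$

Using $2|K_\tau K_{\tau'}|\le|K_\tau|^2+|K_{\tau'}|^2$, we obtain for any process

$$
\overline{|\mathcal M|^2}\le(18\Lambda_n)^n\sum_\tau|K_\tau|^2.\tag{3.5}
$$

This also bounds the absolute value of any partial sum in Eq. (3.2).

### C. A lower bound in the planar limit

At fixed $n$ one has $\langle t^\sigma,t^\rho\rangle=2^{-n}N^{n+1}[\delta_{\sigma\rho}+O(1/N)]$. In the planar limit, therefore,

$$
\overline{|\mathcal M|^2}=\Big(\frac\lambda4\Big)^n\sum_{\sigma,\rho}\Big|\sum_\tau\epsilon_\tau(\sigma)\epsilon_\tau(\rho)K_\tau\Big|^2 .
$$

The inner sums are the doubly ordered amplitudes of Ref. [13]. For each diagram with a single jet there is a pair $(\sigma,\rho)$ to which that diagram alone contributes. This kind of selection is familiar in the biadjoint theory, and Appendix B gives a proof that includes the quark line. Keeping only these pairs gives

$$
\overline{|\mathcal M|^2}\ge\Big(\frac\lambda4\Big)^n\sum_{\tau\ {\rm with\ one\ jet}}|K_\tau|^2\qquad(N=\infty).\tag{3.6}
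$$

This holds for every process, whatever the signs or phases of the $K_\tau$.

## IV. THE COLLISION INTEGRAL – GLUON PRODUCTION

Let $\Gamma_n$ be the integral over $d\tilde p$ of either the gain or the loss term for $q\bar q\to ng$. In this section $M\ge0$ and $N\ge2$ are arbitrary, and $n\ge\max(2,3M)$. No regulator is needed.

### A. Upper bound

Let $E\ge n$ be the total energy, so that $s\le E^2$. Gluon propagators are less than one. By Eq. (3.3), quark propagators are at most $(2E/n)^2$. Maximizing over $E$ gives

$$
K_\tau^2\,e^{-\beta E/2}\le\Big(\frac{2E}n\Big)^{4n}e^{-\beta E/2}\le\Big(\frac{16}{e\beta}\Big)^{4n}.
$$

The product in Eq. (2.7) equals $e^{-\beta E}$. One factor $e^{-\beta E/2}$ has just been used, and we distribute the other over the gluons. Integrating over the quark pair with Eq. (2.8), and using Eq. (3.5), we find

$$
\Gamma_n\le\frac{(2A)^{n+2}}{8\pi}\Big[72\,\nu\Big(\frac{16}{e\beta}\Big)^4\Lambda_n\Big]^n.\tag{4.1}
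$$

### B. Lower bound

By Section III A we may discard any set of diagrams. We keep the set $\mathcal B$ of all labelings of one single jet diagram, the *balanced* one. In it, a line feeding $j$ gluons always splits into lines feeding $\lceil j/2\rceil$ and $\lfloor j/2\rfloor$ gluons. A binary tree has at most $2^n$ automorphisms, so $|\mathcal B|\ge n!/2^n$.

Let $n_v$ be the number of gluons fed by the vertex $v$. Induction on $n$, using $n^2\le\frac92\lceil n/2\rceil\lfloor n/2\rfloor$, gives

$$
\prod_vn_v\le\frac1n\Big(\frac92\Big)^{n-1}.\tag{4.2}
$$

Restrict all gluon energies to $E_i\le E_0$. Then $P_v^2\le(n_vE_0)^2$, and every diagram in $\mathcal B$ has $K_\tau\ge\kappa^n$, where $\kappa=(9E_0/2)^{-2}$.

It remains to bound the color sum, which is ${\rm tr}\,\mathcal G^2$ for the Gram matrix $\mathcal G_{\tau\tau'}=\langle C_\tau,C_{\tau'}\rangle$ on $\mathcal B$. Repeated use of $f_{abc}f_{abd}=N\delta_{cd}$ gives

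$$\mathcal G_{\tau\tau}=\tfrac12N^{n-1}(N^2-1)\ge\tfrac38N^{n+1}.$$

The tensors $C_\tau$ lie in a space of dimension at most $N^{2n+2}$. The rank of $\mathcal G$ is therefore at most $\min(|\mathcal B|,N^{2n+2})$. We now use ${\rm tr}\,\mathcal G^2\ge({\rm tr}\,\mathcal G)^2/{\rm rank}\,\mathcal G$, as in Welch's bound [14]:

$$
{\rm tr}\,\mathcal G^2\ge\frac9{64}N^{2n+2}\,|\mathcal B|\,\max\Big(1,\frac{|\mathcal B|}{N^{2n+2}}\Big).\tag{4.3}
$$

The maximum is at least $[(1+n/N^2)/(8e)]^n$. For $n\le N^2$ this is immediate. For $n>N^2$, use $|\mathcal B|\ge(n/2e)^n$ and $N^2\le2^n$ to bound the second entry below by $(n/4eN^2)^n$.

Since $\sqrt s\ge n\ge3M$, the quark pair phase space is at least $1/(16\pi)$. For the gain term we conclude that

$$
\Gamma_n\ge\frac9{1024\pi}\Big(\frac{\nu_0\,\kappa^2\Lambda_n}{16e}\Big)^n,\qquad\nu_0=\int_{E\le E_0}d\tilde k\,f_g .\tag{4.4}
$$

For the loss term, replace $f_g$ by $e^{-\beta_0E}$ and multiply by $A_0^2$. Choosing $E_0=2$ and combining with Eq. (4.1), we arrive at the first main result,

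$$
\boxed{\;\big[c\,g^2(N^2+n)\big]^n\le\Gamma_n\le\big[C\,g^2(N^2+n)\big]^n .\;}\tag{4.5}
$$

### C. Divergence at finite $N$

For fixed $N$ and $g\neq0$, the terms $\Gamma_n$ grow factorially. For the gain term this needs no assumption on the tails of the distributions. Equation (4.4) applies, with a suitable $E_0$, whenever $f_g$ is not zero almost everywhere.

The divergence does not in general cancel between gain and loss. As an example, take

$$f_g=\frac1{e^{\beta E}-1},\qquad f_q=f_{\bar q}=\frac1{z^{-1}e^{\beta E}-1},\qquad0<z<1.$$

The gain and loss integrands then coincide for every scattering process. For every annihilation process, the loss is $z^2$ times the gain. The right side of Eq. (2.4) is thus a sum of nonnegative terms. Its integral over $p$, the net rate of quark production, is infinite.

Equation (4.5) also shows how far the terms can be trusted to decrease. If $C\lambda\le1/4$, then $\Gamma_n\le2^{-n}$ for $n\le1/(4Cg^2)$. On the other hand, no $\Gamma_n$ is smaller than $\exp[-1/(ecg^2)]$. The smallest term is therefore exponentially small in $1/g^2$.

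### D. Ladder and rainbow graphs

Cutting a ladder self energy gives a single jet that emits its gluons one at a time. For such a diagram,

$$K_\tau\le\prod_{j=2}^n\frac1{j^2-1}\le\frac2{(n!)^2}.$$

Cutting a rainbow graph gives a diagram with every gluon attached to the quark line. For this diagram Eq. (3.3) yields $K_\tau\le s^{n-1}/[(n-1)!]^4$. Also,

$$E^{4n}e^{-\beta E/2}\le(8/\beta)^{4n}(n!)^4.$$

In both cases, therefore, $K_\tau^2e^{-\beta E/2}\le C^n/(n!)^4$. Repeating Section IV A and dividing by the lower bound in Eq. (4.5), we find that these two classes, including their mutual interference, make up at most a fraction $C^n/(n!)^4$ of $\Gamma_n$. This holds uniformly in $N$.

## V. THE COLLISION INTEGRAL – ALL PROCESSES

### A. Resonant lines

The other terms of Eq. (2.4) can contain internal lines on their mass shell. For $M=0$ this happens already in $qg\to qg$. The exchanged quark has $2-s\le u\le1/s$, so that the double pole at $u=0$ lies in the physical region when $s>2$. That term is infinite as written. This is the known singularity of collisions with an unstable particle [15].

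From now on we take $M>1/2$, so that both species are stable. We shall see that processes with $\min(a,b)=2$ then have no poles. Processes with $a,b\ge3$ do have poles, which describe successive collisions. In these processes we give each internal line a width:

$$P^2-m_e^2\to P^2-m_e^2+i\gamma,\qquad0<\gamma\le1,$$

where $m_e$ is the mass of the line. We write

$$r=\min(a,b)-2 .$$

### B. Upper bound

Choose $0<\delta<\min(1,M^2)$ so small that all decays remain forbidden when each squared mass is shifted by at most $\delta$. Call an internal line *near* if $|P^2-m_e^2|<\delta$, and *far* otherwise. A near line is timelike, and we orient it by the sign of its energy. This divides the phase space of a diagram into at most $3^{n-1}$ regions.

In a given region, cut the $r'$ near lines. The diagram falls into $r'+1$ blocks, each with at least three legs. By the choice of $\delta$, every block has at least two incoming and two outgoing legs. Counting incoming legs gives $a+r'\ge2(r'+1)$, and the same holds for $b$. Therefore $r'\le r$. In particular there are no near lines when $r=0$.

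A far line contributes at most $\delta^{-2}$ to $|K_\tau|^2$. For a near line we write

$$\frac{d^4P}{(2\pi)^4}=\frac{d\mu^2}{2\pi}\,d\tilde P,$$

with $d\tilde P$ taken on the shell $P^2=\mu^2$, and use

$$
\int\frac{d\mu^2}{2\pi}\frac1{(\mu^2-m_e^2)^2+\gamma^2}\le\frac1{2\gamma}.\tag{5.1}
$$

What remains is the phase space of a tree of blocks at fixed masses $\mu$. We integrate it block by block, working toward the observed quark. Each other external leg carries the function $h=e^{-\beta E/2}$. A block whose leg $P$ points toward the observed quark passes on the function

$$
h(P)=\int\prod_jd\tilde k_j\,h_j(k_j)\,(2\pi)^4\delta^{(4)}(P_{\rm in}-P_{\rm out}),\tag{5.2}
$$

where $j$ runs over its other legs.

Define $\|h\|=\max(\sup h,\int d\tilde k\,h)$. There are two legs on the side of the block opposite to $P$. Using the delta function on these gives, by Eq. (2.8),

$$\sup h\le\prod_j\|h_j\|.$$

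There is also a leg on the same side as $P$. Using the delta function on that leg and on $P$ gives

$$\int d\tilde P\,h\le\prod_j\|h_j\|.$$

Hence $\|h\|\le\prod_j\|h_j\|$ at every block. The function that finally reaches the observed quark is at most $\nu^{n+1}$, uniformly in the masses $\mu$.

We now collect the factors, using Eqs. (2.7) and (3.5) and $n!/(x!\,y!)\le2^n$:

$$
\begin{aligned}
G_\alpha(p),\ L_\alpha(p)&\le(2A)^{n+2}(144\Lambda_n)^n\Big(\frac3{\delta^2}\Big)^{n-1}\nu^{n+1}\,\gamma^{-r}e^{-\beta E_p/2}\\
&\le(C\Lambda_n)^n\,\gamma^{-r}\,e^{-\beta E_p/2}.
\end{aligned}\tag{5.3}
$$

This holds for all $N$ and all $p$. In the planar limit $\Lambda_n$ is replaced by $\lambda$.

### C. The planar series

For $N=\infty$, Eq. (3.6) allows us to keep a single diagram and its relabelings. Permuting the incoming gluons among themselves, and likewise the outgoing ones, produces at least $x!\,y!/2^n$ distinct diagrams with equal integrals. The integrated gain and loss terms are therefore at least $A_0^{n+2}(\lambda/8)^nI_\tau$, where

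$$
I_\tau=\int\prod_{i=1}^{n+2}d\tilde k_i\,e^{-\beta_0E_i/2}\,(2\pi)^4\delta^{(4)}(P_{\rm in}-P_{\rm out})\,|K_\tau|^2\tag{5.4}
$$

and $\tau$ is any diagram with one jet. Appendix C constructs, for each process, a diagram with $I_\tau\ge c^n\gamma^{-r}$. Together with Eq. (5.3), this gives the second main result. For every process in Eq. (2.3),

$$
\boxed{\;\frac{(c\lambda)^n}{\gamma^{\min(a,b)-2}}\le\int d\tilde p\,G_\alpha,\ \int d\tilde p\,L_\alpha\le\frac{(C\lambda)^n}{\gamma^{\min(a,b)-2}}\qquad(N=\infty).\;}\tag{5.5}
$$

In particular, each planar term with $a,b\ge3$ diverges as $\gamma\to0$.

At order $n$ there are fewer than $2n$ processes. They have $r\le n/2-1$, with equality when $a=b$. With $C$ large enough for both Eqs. (5.3) and (5.5), it follows that:

- If $C\lambda<\sqrt\gamma$, the series in Eq. (2.4) converges absolutely and uniformly in $p$, with a geometrically small remainder.
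- If $c\lambda\ge\sqrt\gamma$, the sums of the integrated gain terms and of the integrated loss terms both diverge.

The boundary thus lies at $\gamma\sim\lambda^2$, which is the order of the binary collision rate.

The planar sum is also a limit of finite $N$ expressions. For $n\le N^2$ one has $\Lambda_n\le2\lambda$. If $2C\lambda<\sqrt\gamma$, dominated convergence shows that the finite $N$ series, truncated at $n=N^2$, tends to the planar sum.

For $M\le1/2$ a weaker statement holds. Put the width into every process and bound each denominator below by $\gamma$. The whole diagram is then one block, and each term is at most $(C\Lambda_n/\gamma^2)^ne^{-\beta E_p/2}$. The planar series converges if $C\lambda<\gamma^2$.

## VI. RELAXATION IN A GLUON BATH

### A. The summed equation

There are of order $N^2$ times as many gluon colors as quark colors. In the planar limit we therefore hold the gluons in equilibrium, $f_g=(e^{\beta E}-1)^{-1}$, and consider spatially uniform quarks and antiquarks with $M>1/2$. We assume $C\lambda<\sqrt\gamma$, where $C$ is the constant of Eq. (5.3) for equilibrium distributions. Constants in this section may also depend on $\lambda$, $\gamma$ and the number $Z$ introduced below.

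Summing over all gluon numbers, and using $\bar f_g=e^{\beta E}f_g$, brings Eq. (2.4) into the form

$$
\begin{aligned}
2E\,\partial_tf_q={}&\int d\tilde p'\,S(p,p')\big[e^{\beta E'}f_q'\bar f_q-e^{\beta E}f_q\bar f_q'\big]\\
&+\int d\tilde p'\,R(p,p')\big[\bar f_q\bar f_{\bar q}'-e^{\beta(E+E')}f_qf_{\bar q}'\big].
\end{aligned}\tag{6.1}
$$

Primes denote evaluation at $p'$, and the antiquarks obey the same equation with $q\leftrightarrow\bar q$. The kernels $S$ and $R$ are nonnegative. They are symmetric, by time reversal and charge conjugation respectively. In equilibrium the gain term is $\int d\tilde p'(S+R)\bar f\bar f'$, so Eq. (5.3) implies

$$
\int d\tilde p'\,(S+R)\le Ce^{-\beta E/2}.\tag{6.2}
$$

Let $\xi$ denote a momentum together with a species, and set

$$
u=f_q,\quad w=e^{\beta E}\frac{f_q}{\bar f_q}\quad\text{for quarks},\qquad
u=-f_{\bar q},\quad w=e^{-\beta E}\frac{\bar f_{\bar q}}{f_{\bar q}}\quad\text{for antiquarks}.
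$$

In both cases $w$ increases with $u$. The two equations combine into

$$
2E\,\partial_tu(\xi)=\int d\xi'\,J(\xi,\xi'),\qquad J(\xi,\xi')=-J(\xi',\xi),\tag{6.3}
$$

where $d\xi$ stands for $d\tilde p$ and the sum over species.

Fix $1<Z<e^{\beta M}$, and let $\mathcal D$ be the set of distributions with $Z^{-1}\le w\le Z$. Within $\mathcal D$ one has $f\le Ce^{-\beta E}$. The flux $J$ equals $(w'-w)$ times $S$ or $R$, times a factor lying between two positive constants. By Eq. (6.2), the integrals below therefore converge absolutely.

### B. Existence and uniqueness

For a quark $\xi$, the derivative of $J$ with respect to $u(\xi')$ is

$$S\,\bar f_q\,(e^{\beta E'}-w)\qquad\text{or}\qquad R\,\bar f_q\,(we^{\beta E'}-1),$$

according to whether $\xi'$ is a quark or an antiquark. Both are nonnegative in $\mathcal D$. The antiquark case follows by charge conjugation. Thus $J$ is nondecreasing in $u(\xi')$ and, by antisymmetry, nonincreasing in $u(\xi)$.

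We use the standard connection between monotonicity, conservation and $L^1$ contraction [16]. Put $\|u\|_1=\int d\xi\,2E|u|$. For two solutions $u,\hat u$ in $\mathcal D$, with $\eta={\rm sgn}(u-\hat u)$,

$$
\frac d{dt}\|u-\hat u\|_1=\frac12\iint d\xi\,d\xi'\,(\eta-\eta')(J-\hat J)\le0 .\tag{6.4}
$$

Indeed, where $\eta>\eta'$ monotonicity gives $J\le\hat J$, and where $\eta<\eta'$ it gives $J\ge\hat J$. This proves uniqueness.

For existence, cut off $J$ to $E,E'\le L$. Extend it outside $\mathcal D$ by replacing each value of $u$ with the nearest allowed value. Equation (6.3) then has a globally Lipschitz right side in the supremum norm, and hence a global solution $u_L$. Wherever $u_L$ is at or above its upper limit, $w=Z$ and $J\le0$. The reverse holds at the lower limit. So $u_L$ stays in $\mathcal D$.

For $L<L'$ and the same initial data, the argument of Eq. (6.4) gives

$$
\frac d{dt}\|u_L-u_{L'}\|_1\le C\iint_{\max(E,E')>L}d\tilde p\,d\tilde p'\,(S+R).
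$$

The right side tends to zero as $L\to\infty$. Hence $u_L$ converges in $L^1$, uniformly on bounded time intervals. By dominated convergence the limit solves Eq. (6.3).

### C. Approach to equilibrium

Let $u_*(\xi)$ be the value at which $w=1$, and define

$$H=\int d\xi\,2E\int_{u_*}^u\ln w(v)\,dv\ge0 .$$

Then

$$
\frac{dH}{dt}=-\frac12\iint d\xi\,d\xi'\,J\ln\frac{w'}w\le-c\iint d\tilde p\,d\tilde p'\,R(p,p')\,[w_q(p)-w_{\bar q}(p')]^2 .\tag{6.5}
$$

The last integral must therefore tend to zero along some sequence $t_k\to\infty$.

By Eq. (3.6), the process $gg\to q\bar q$ alone bounds $R$ below by a positive constant on each compact set of pairs with $s>4$. Any ball of quark momenta forms such a set with a sufficiently distant ball of antiquark momenta, and conversely. On the union of two such balls, $w(t_k)$ differs from a constant by an amount that tends to zero in $L^2$. The balls can be chosen to overlap and to exhaust momentum space. Along a subsequence, $w(t_k)$ thus converges locally in $L^2$ to a single constant $e^{\beta\mu}$.

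The bound $f\le Ce^{-\beta E}$ turns this into $L^1$ convergence of $u(t_k)$. The limit is stationary, so Eq. (6.4) extends the convergence to all $t\to\infty$.

We have thus obtained the third main result. *For all initial data in $\mathcal D$, the planar equation containing every gluon multiplicity has a unique global solution in $\mathcal D$, and*

$$
f_q\to\frac1{e^{\beta(E-\mu)}-1},\qquad f_{\bar q}\to\frac1{e^{\beta(E+\mu)}-1}\qquad\text{in }L^1 .\tag{6.6}
$$

The chemical potential $\mu$ is fixed by the conserved net quark number $\int d\xi\,2E\,u$.

## VII. SUMMARY AND CONCLUSIONS

We have determined when the multigluon collision series of Ref. [3] can be summed. Its annihilation terms are governed by the parameter $g^2(N_c^2+n)$. The series diverges for every finite number of colors, and ladder and rainbow graphs form a vanishing fraction of these terms at large $n$.

For stable partons in the planar limit, the term with $a$ incoming and $b$ outgoing partons has the size $\lambda^n(m/\gamma)^{\min(a,b)-2}$, up to a constant to the power $n$. The full series converges for widths above a fixed multiple of the binary collision rate. It then defines a well posed evolution that drives quarks in a gluon bath to equilibrium.

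These results concern the quasiparticle equation with tree amplitudes and one quark line. We have not estimated virtual corrections or processes with several quark lines. The constants are not optimal, and $\gamma$ has been treated as a free parameter. A self-consistent collisional width is itself of order $\lambda^2m$, so our bounds do not decide whether the series converges at that particular value.

## APPENDIX A: COUNTING OF COLOR LOOPS

We evaluate $\langle t^\sigma,t^\rho\rangle$ with the Fierz identity

$$t^a_{ij}t^a_{kl}=\tfrac12\Big(\delta_{il}\delta_{jk}-\frac1N\delta_{ij}\delta_{kl}\Big).$$

Choosing the second term for a set $U$ of $j$ gluons deletes them from both orderings, leaving $\sigma_U$ and $\rho_U$.

Regard each remaining ordering, with one extra symbol for the quark line, as a cyclic permutation of $n-j+1$ symbols. The index loops are the cycles of $\rho_U\sigma_U^{-1}$. Hence

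$$
\langle t^\sigma,t^\rho\rangle=2^{-n}\sum_U(-1/N)^{|U|}\,N^{{\rm cyc}(\rho_U\sigma_U^{-1})}.\tag{A1}
$$

The large $N$ form quoted in Section III C follows at once.

Fix $\sigma$ and $U$. Each $\rho_U$ comes from $n!/(n-j)!\le n^j$ orderings $\rho$, and distinct $\rho_U$ give distinct permutations $\rho_U\sigma_U^{-1}$. The sum of $z^{\rm cyc}$ over all permutations of $l$ symbols is $z(z+1)\cdots(z+l-1)$. Taking $z=N^2$, we get

$$
\sum_\rho N^{2\,{\rm cyc}(\rho_U\sigma_U^{-1})}\le n^j\,N^2(N^2+1)\cdots(N^2+n-j)\le N^2(N^2+n)^n .
$$

The triangle inequality in $\ell^2$, applied to the sum over $U$, then gives

$$
\sum_\rho\langle t^\sigma,t^\rho\rangle^2\le\Big(\frac{1+1/N}2\Big)^{2n}N^2(N^2+n)^n\le\Big(\frac9{16}\Big)^nN^2(N^2+n)^n.\tag{A2}
$$

The overlap $\langle C_\tau,C_{\tau'}\rangle$ is a signed sum of at most $4^n$ terms $\langle t^\sigma,t^\rho\rangle$. Its square is at most $4^n$ times the sum of their squares. On summing over $\tau'$, each $\rho$ occurs at most $4^n$ times. There are at most $2^n$ orderings $\sigma$ in $\tau$. Multiplying Eq. (A2) by $32^n$ gives Eq. (3.4).

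## APPENDIX B: ORDERINGS THAT SELECT ONE DIAGRAM

Let $\tau$ have one jet, and let $\sigma$ be an ordering contained in $C_\tau$. Form $\rho$ from $\sigma$ by interchanging the two branches at the first three gluon vertex, and at every vertex an even number of steps below it. Then $\rho$ is also contained in $C_\tau$.

Suppose that $C_{\tau'}$ contains both orderings. The gluons of any subtree of $\tau'$ are then consecutive in both. The gluons of the first jet of $\tau'$ form an initial segment of both. We show that $\tau'=\tau$.

Let $B$ be the set of gluons fed by a vertex of $\tau$, with branches $B_1,B_2$ in the order $\sigma$. Within $B$, the following two statements hold.

(i) If the vertex is interchanged, no nonempty proper subset is initial in both orderings, or final in both. Indeed, a set that is initial in $\sigma$ meets $B_1$. If it is also initial in $\rho$, it contains all of $B_2$. Being initial in $\sigma$, it then contains all of $B_1$. The statement for final sets follows by taking complements.

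(ii) If the vertex is not interchanged, no nonempty proper subset is initial in one ordering and final in the other. This is (i) with $\rho$ reversed.

Applied to the first vertex, (i) shows that $\tau'$ has one jet. Now let $B$ be the gluon set of a subtree of both diagrams, and let $\tau'$ split it into $B_1',B_2'$ in the order $\sigma$.

If the vertex of $\tau$ is interchanged, (i) shows that $B_1'$ is final in $\rho$ and $B_2'$ is initial. The vertices of $B_1$ and $B_2$ are not interchanged. Hence (ii) excludes both $B_1'\subsetneq B_1$ and $B_2'\subsetneq B_2$, so the two splittings agree. If the vertex is not interchanged, the same argument applies with $\rho$ reversed.

Induction down the tree gives $\tau'=\tau$. In particular, distinct diagrams are assigned distinct pairs $(\sigma,\rho)$, as Eq. (3.6) requires.

## APPENDIX C: A DIAGRAM WITH THE MAXIMAL NUMBER OF RESONANCES

Remove $r$ gluons from each side of the process. This leaves a *core* with two partons on one side and $\ell=n-2r\ge2$ partons on the other. The side with $\ell$ partons contains a gluon. If $\ell=2$, we choose the side so that it does. Equation (5.4) is unchanged when incoming and outgoing are exchanged, so we may take these $\ell$ partons to be outgoing.

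The core contains $\ell$ gluons in all, and we join them into one balanced jet. One outgoing core gluon, $Q_0$, then undergoes $r$ collisions

$$Q_{j-1}+k_j\to Q_j+k_j',\qquad j=1,\dots,r,$$

each through an $s$ channel gluon. The lines $Q_0,\dots,Q_{r-1}$ are internal, and $Q_r$ is external. The resulting diagram has one jet and the required external legs. We restrict the integration to

$$2\le|\vec Q_j|\le3,\qquad|Q_j^2-1|\le\gamma/2 .$$

*Resonant lines.* Each of the $r$ integrals over $Q_j^2$ gives at least

$$\frac1{2\pi}\,\frac{\gamma}{5\gamma^2/4}\ge\frac1{8\gamma}.$$

*Elastic collisions.* Restrict $\vec Q_j$ further by $\vec Q_j\cdot\vec Q_{j-1}\le0$. Then $\Delta=Q_{j-1}-Q_j$ has $\Delta^2\le-6$ and lies in a fixed compact set. Since $Q_{j-1}^0<4$, the $s$ channel denominator has modulus at most $(E_{k_j}+4)^2$. The integral over $k_j$ and $k_j'$ is therefore at least

$$
\frac1{8\pi|\vec\Delta|}\int_{E_-}^\infty dE\,\frac{e^{-\beta_0(E+\Delta^0/2)}}{(E+4)^4},\qquad E_-=-\frac{\Delta^0}2+\frac{|\vec\Delta|}2\sqrt{1-\frac4{\Delta^2}} .
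$$

This is positive and continuous for spacelike $\Delta$, so it has a positive minimum on the compact set. The allowed half shell for $Q_j$ has measure bounded below. Each collision thus contributes at least a fixed constant.

*Core.* Restrict the other $\ell-1$ outgoing partons to energies in $[E_1,E_1+1]$, with $E_1=63\max(1,M)^2$. For any one of them, with momentum $k$,

$$s\ge2Q_0\cdot k\ge E_1/7 .$$

The two incoming partons therefore have $\Phi_2\ge1/(16\pi)$. The total energy is at most $\ell(E_1+1)$, so the statistical weights and the remaining phase space give at least $c^\ell$.

A core line that feeds no incoming gluon has a denominator of modulus at most $Cn_v^2$. At most $2\lceil\log_2\ell\rceil$ lines feed an incoming gluon, and their denominators have modulus at most $C\ell^2$. By Eq. (4.2), the product of all core denominators is at most $C^\ell$.

Multiplying the three contributions gives $I_\tau\ge c^n\gamma^{-r}$, as used in Section V C.
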